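\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\W{\mathrm{W}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\R{\mathcal{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Growth of entire solutions of difference equations]{Valiron's theorem for linear difference and Wilson difference equations, without restriction on the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of every entire solution of a linear difference equation with polynomial coefficients. Earlier theorems of this kind cover only solutions of order smaller than $1$. We prove (i) that there is a fundamental system of entire solutions, each bounded in the whole plane like a power of the gamma function prescribed by the Newton polygon, and (ii) that the maximum modulus of an arbitrary entire solution is governed by the maximal term of its expansion in this system. The solutions with a finite expansion generate all the others over the periodic functions, and they grow regularly. For equations in the Wilson operator, every edge of the Newton polygon with slope $\chi>\frac12$ produces entire solutions with $\ln M(r)\sim(2\chi-1)\sqrt r\ln r$.
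\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textbf{\textit{maximum modulus}} of an entire function $f$ is $M(r;f):=\max_{|z|=r}|f(z)|$. By a theorem of Valiron \cite{Valiron}, every transcendental entire solution of a linear differential equation with polynomial coefficients satisfies
\begin{equation}\label{val}
\ln M(r;f)=Lr^\chi(1+o(1)),
\end{equation}
where $L>0$ and $\chi$ is a positive rational number read off from a Newton polygon. In this paper we solve the corresponding problem for the difference equation
\begin{equation}\label{eq}
a_n(z)f(z+n)+\dots+a_1(z)f(z+1)+a_0(z)f(z)=0,
\end{equation}
where $n\ge1$, the $a_k$ are polynomials and $a_0a_n\not\equiv0$. Nothing is assumed about the order of $f$.

Two things prevent \eqref{val} from holding for \eqref{eq}. The function $1/\Gamma$ solves such an equation, and its $\ln M(r)$ grows like $r\ln r$. Also, a solution remains a solution when multiplied by any periodic function. We show that there is no third obstruction. We first construct entire solutions $f_1,\dots,f_n$ such that $f_j$ is bounded in all directions like $\Gamma^{\mu_j}$, where the $\mu_j$ are the slopes of the Newton polygon. Up to a fixed trigonometric polynomial $Q$, every entire solution then has an expansion
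\[
Q(z)f(z)=\sum_{j=1}^n\sum_{k\in\Z}c_{jk}e^{2\pi ikz}f_j(z).
\]
Our main result (Theorem~\ref{growth}) is that
\[
\ln M(r;f)\qquad\text{equals}\qquad\max_{j,k}\Big(\ln|c_{jk}|+r\sqrt{(2\pi k)^2+(\mu_j\ln r)^2}\Big)
\]
up to $O(r)$ and a bounded change of $r$. The error $O(r)$ is negligible unless $f$ is of exponential type, and for transcendental solutions of exponential type we obtain \eqref{val} (Theorem~\ref{tame}).

\bigskip
The problem has so far been approached through Wiman-Valiron theory. Ishizaki and Yanagihara \cite{IY} developed that theory for Newton series and proved \eqref{val} for solutions of \eqref{eq} of order smaller than $\frac12$. Chiang and Feng \cite{CF09,CF16} reached all orders smaller than $1$. In this range Ishizaki and Wen \cite{IW} and Liu, Wen and Zhu \cite{LWZ} listed the possible orders and types, and recently Xiang, Long and Li \cite{XLL} proved completely regular growth, noting that their conclusion fails at order $1$ because of $1/\Gamma$. Beyond this range, Chiang and Feng \cite{CF08} showed that if one coefficient has larger degree than all the others, then every non-zero meromorphic solution has order at least $1$.

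For the Wilson operator $\D_\W$ the critical order is $\frac12$. Cheng \cite{Cheng} developed a Wiman-Valiron theory for Wilson series and deduced \eqref{val} for solutions of order smaller than $\frac13$ of linear Wilson difference equations. He also found a solution of order $\frac12$ and infinite type, although the Newton polygon of its equation has no edge of slope $\frac12$. This example was our starting point. We shall see that the same polygon does predict its growth: every edge of slope $\chi>\frac12$ gives entire solutions with
\[
\ln M(r)=(2\chi-1)\sqrt r\ln r+O(\sqrt r).
\]

\bigskip
The existence of solutions of \eqref{eq} is a classical subject. Perron \cite{Perron11} related the Newton polygon to growth along the positive integers. N\"orlund \cite{Norlund} and Birkhoff and Trjitzinsky \cite{BT} constructed solutions with prescribed asymptotics in parts of the plane. Praagman \cite{Praagman} proved that global fundamental systems exist, and Ramis, Barkatou and Immink constructed fundamental systems by the Mellin transform; see \cite{Immink}. We need entire solutions that obey the bound belonging to a single slope \emph{in all directions at once}, and we do not know of an earlier construction of a fundamental system of this kind. Ours uses no asymptotic series. It starts from a count of solutions of exponential type that goes back to Perron \cite{Perron21}, which we prove by the index method of Malgrange \cite{Malgrange}.

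\bigskip
In \S\ref{sec:prelim} we introduce the Newton polygon and the relevant classes of entire functions. The main results are stated in \S\ref{sec:main}. We study solutions of exponential type in \S\ref{sec:exp} and prove the main results in \S\ref{sec:proofs}. Wilson difference equations are treated in \S\ref{sec:app}.

\bigskip
We use the following conventions.
\begin{enumerate}[(i)]
\item \textit{Periodic} means of period $1$. A \textit{trigonometric polynomial} is an element of the principal ideal domain $\R:=\C[e^{2\pi iz},e^{-2\pi iz}]$.
\item $C$ denotes a positive constant that may change from line to line.
\item $\lfloor t\rfloor$ and $\{t\}$ are the integer and fractional parts of $t$. The \textit{degree} of a rational function is that of its numerator minus that of its denominator.
\item $m(r,f)$ and $N(r,f)$ are Nevanlinna's proximity and counting functions.
\item A function $g$ of exponential type with indicator $h$ has \textit{completely regular growth} if $\ln|g(re^{i\theta})|=h(\theta)r+o(r)$ outside a set of disks such that the radii of those centered in $|z|\le r$ have sum $o(r)$ \cite{Levin}. In that case $r^{-1}\ln|g(re^{i\theta})|\to h(\theta)$ in measure on $[0,2\pi]$.
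\end{enumerate}

\section{The Newton polygon and the classes $\E_\mu$}\label{sec:prelim}

\begin{definition}
Let $d_k:=\deg a_k$, with $\deg0=-\infty$. The \textbf{\textit{Newton polygon}} of \eqref{eq} is the upper boundary of the convex hull of the points $(n-k,d_k)$. Thus $\mu$ is one of its \textbf{\textit{slopes}} exactly when $\max_k(d_k+k\mu)$ is attained more than once. The \textbf{\textit{multiplicity}} $n_\mu$ is the difference between the largest and the smallest maximizing $k$. We list the slopes with multiplicity as $\mu_1\le\dots\le\mu_n$. The \textbf{\textit{characteristic polynomial}} $X(\lambda)$ is the coefficient of $z^d$ in $\sum_ka_k(z)\lambda^k$, where $d:=\max_kd_k$.
\end{definition}

The slopes are rational, and
\begin{equation}\label{sum}
\mu_1+\dots+\mu_n=d_0-d_n.
\end{equation}

\begin{definition}
Put $\ell(z):=(\re z)\ln(2+|z|)$. For real $\mu$, let $\E_\mu$ be the vector space of entire functions $f$ for which there is a constant $C$ with
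\[
\ln|f(z)|\le\mu\,\ell(z)+C(1+|z|)\qquad\text{for all }z\in\C.
\]
\end{definition}

So $\E_0$ is the space of functions of exponential type, and $\E_\mu\E_\nu\subseteq\E_{\mu+\nu}$. Each $\E_\mu$ is invariant under translations, because $\ell(z+c)=\ell(z)+O(\ln(2+|z|))$ for bounded $c$.

\begin{lemma}\label{classes}
\begin{enumerate}[(i)]
\item $1/\Gamma(c-\mu z)\in\E_\mu$ for all $c\in\C$ and all real $\mu$.
\item If $F\in\E_\alpha$ and $G\in\E_\beta$ are non-zero and $F/G$ is periodic, then $\alpha=\beta$.
\item A periodic entire function $p$ with $\ln|p(z)|\le C(1+|z|)$ for $0\le\re z\le1$ is a trigonometric polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Stirling's formula gives $\ln|\Gamma(w)|=\ell(w)+O(1+|w|)$ for $\re w\ge\frac12$. Together with $\pi/\Gamma(w)=\Gamma(1-w)\sin\pi w$, this shows that $1/\Gamma\in\E_{-1}$. It remains to note that $\ell(c-\mu z)=-\mu\ell(z)+O(1+|z|)$.

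(ii) On the circles $|z|=r\ge1$ the mean of $\ell$ is zero and the mean of $\ln|F|$ is bounded below. Hence the non-negative function $\alpha\ell+C(1+r)-\ln|F|$ has mean $O(r)$. The same applies to $G$, and therefore
\[
\iint_{|z|<2R}\big|\ln|F/G|-(\alpha-\beta)\ell\big|=O(R^3).
\]
For an integer $R$, the function $\ln|F/G|$ has equal integrals over the squares $[0,R]\times[0,R]$ and $[-R,0]\times[0,R]$. The integrals of $\ell$ over these squares differ by $(1+o(1))R^3\ln R$. So $\alpha=\beta$.

(iii) Computing the $k$th Fourier coefficient of $p$ on the line $\im z=v$ bounds it by $e^{2\pi kv+C(2+|v|)}$ for every real $v$. So it vanishes when $2\pi|k|>C$.
\end{proof}

\begin{lemma}\label{division}
Let $Q$ be a non-zero trigonometric polynomial.
\begin{enumerate}[(i)]
\item For every entire function $f$ and every $z\in\C$,
\[
|f(z)|\le e^{C(1+|z|)}\max_{|\zeta-z|\le1}|Q(\zeta)f(\zeta)|,
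\]
where $C$ depends only on $Q$. In particular, $Qf\in\E_\mu$ implies $f\in\E_\mu$.
\item $\big|\ln|Q(z)|\big|\le C(1+|z|)+\psi(z)$, where $\psi\ge0$ has bounded means on the circles $|z|=r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q(z)=ce^{2\pi ikz}\prod_l(e^{2\pi iz}-e^{2\pi iz_l})$. Surround the distinct zeros of $Q$ by disjoint closed disks of a fixed radius less than $\frac12$. Outside their interiors $|Q(z)|\ge e^{-C(1+|z|)}$, and inside we apply the maximum principle to $f$. This proves (i). The $l$th factor of the product has modulus at least $C^{-1}\min\{1,|\im(z-z_l)|\}$, so (ii) holds with $\psi(z)=\sum_l\ln^+(1/|\im(z-z_l)|)$.
\end{proof}

\section{Main results}\label{sec:main}

Our first theorem splits the solutions of \eqref{eq} according to the slopes.

\begin{theorem}\label{basis}
Equation \eqref{eq} has solutions $f_j\in\E_{\mu_j}$, $1\le j\le n$, for which there is a non-zero trigonometric polynomial $Q$ with the following properties.
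\begin{enumerate}[(i)]
\item Every meromorphic solution $f$ has a unique representation
\begin{equation}\label{rep}
Qf=p_1f_1+\dots+p_nf_n
\end{equation}
with periodic meromorphic functions $p_j$. If $f$ is entire, so are the $p_j$.
\item With a constant $C$ independent of $f$,
\begin{equation}\label{key}
|p_j(z)|\,e^{\mu_j\ell(z)}\le e^{C(1+|z|)}\max_{0\le k<n}|f(z+k)|.
\end{equation}
\item An entire solution $f$ lies in $\E_\mu$ if and only if $p_j\in\R$ whenever $\mu_j=\mu$ and $p_j\equiv0$ whenever $\mu_j\ne\mu$.
\end{enumerate}
\end{theorem}

We fix $f_1,\dots,f_n$ and $Q$ from now on. Inequality \eqref{key} says that there is little cancellation in \eqref{rep}, which suggests looking at a maximal term.

\begin{definition}
Let $c_{jk}$ ($1\le j\le n$, $k\in\Z$) be complex numbers, not all zero, with $|c_{jk}|^{1/|k|}\to0$ as $|k|\to\infty$. The \textbf{\textit{logarithmic maximal term}} of the series
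\begin{equation}\label{series}
F(z)=\sum_{j=1}^n\sum_{k\in\Z}c_{jk}e^{2\pi ikz}f_j(z)
\end{equation}
is defined for $r\ge2$ by
\[
\Lambda(r;F):=\max_{j,k}\Big(\ln|c_{jk}|+r\sqrt{(2\pi k)^2+(\mu_j\ln r)^2}\Big).
\]
\end{definition}

Every series \eqref{series} is an entire solution, and every non-zero entire solution has the form $F/Q$. So the next theorem gives the growth of all entire solutions, and also shows that every function $\Lambda$ occurs.

\begin{theorem}\label{growth}
\begin{enumerate}[(i)]
\item Let $F$ be a series \eqref{series}, and let $f$ be an entire function equal to $F$ or to $F/Q$. Then
\[
\Lambda(r-n-1;F)-Cr\le\ln M(r;f)\le\Lambda(r+2;F)+Cr
\]
for all $r\ge n+3$, with $C$ independent of $F$. If $\ln M(r;f)=O(r^2)$, then $\ln M(r;f)=\Lambda(r;F)+O(r)$.
\item Let $f\not\equiv0$ be a meromorphic solution of finite order $\sigma$, written as in \eqref{rep}, and put $U:=\max_j(\ln|p_j|+\mu_j\ell)$. Then for every $\varepsilon>0$,
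\[
\int_0^{2\pi}\big|\ln|f(re^{i\theta})|-U(re^{i\theta})\big|\,d\theta=O(r+r^{\sigma-1+\varepsilon}).
\]
\end{enumerate}
\end{theorem}

\begin{definition}
An entire solution $f$ is \textbf{\textit{tame}} if in every vertical strip of finite width it satisfies $\ln|f(z)|\le C(1+|z|)$, with $C$ depending on the strip.
\end{definition}

By \eqref{key} and Lemmas~\ref{classes}(iii) and~\ref{division}(i), $f$ is tame exactly when all the $p_j$ are trigonometric polynomials, that is, when its expansion is finite. For a tame $f\not\equiv0$ we denote by $\mu_-$ and $\mu_+$ the smallest and the largest $\mu_j$ with $p_j\not\equiv0$. Every pair of slopes $\mu_-\le\mu_+$ occurs, as the sums $f_j+f_l$ show. The following is the difference version of Valiron's theorem.

\begin{theorem}\label{tame}
\begin{enumerate}[(i)]
\item The tame solutions form a free $\R$-module of rank $n$. Each of its bases is also a basis of the module of all entire solutions over the ring of periodic entire functions.
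\item An entire solution with $\liminf_{r\to\infty}r^{-1}\ln M(r;f)<\infty$ is of exponential type, and hence tame.
\item A transcendental tame solution satisfies exactly one of the following.
\begin{enumerate}[(a)]
\item $\ln M(r;f)\sim Lr^\chi$, where $L>0$ and $\chi\in(0,1)$ is rational.
\item $\ln M(r;f)\sim Lr$ with $L>0$, and $f$ has completely regular growth. Its indicator is $\max_{s\in V}\re(se^{i\theta})$, where $V$ is a finite set of zeros of $X(e^s)$, and $L=\max_{s\in V}|s|$.
\item $\ln M(r;f)=Lr\ln r+O(r)$, where $L=\max\{|\mu_-|,|\mu_+|\}>0$.
\end{enumerate}
\item Let $f\not\equiv0$ be tame and put $H(\theta):=\max\{\mu_-\cos\theta,\mu_+\cos\theta\}$. There is a bounded function $h$ such that
\[
\int_0^{2\pi}\big|\ln|f(re^{i\theta})|-H(\theta)\,r\ln r-h(\theta)\,r\big|\,d\theta=o(r).
\]
In particular, for some constant $c$,
\[
N(r,1/f)=\frac{\mu_+-\mu_-}{\pi}\,r\ln r+cr+o(r).
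\]
\end{enumerate}
\end{theorem}

The hypothesis in (ii) cannot be weakened: for the solutions of $f(z+1)=f(z)$, the ratio $r^{-1}\ln M(r;f)$ can tend to infinity arbitrarily slowly. We also obtain the least possible growth, which for entire solutions sharpens the result of \cite{CF08} mentioned above.

\begin{corollary}\label{least}
If at least two of the $a_k$ have the maximal degree, then \eqref{eq} has a non-zero solution of exponential type. Otherwise $L_0:=\min_j|\mu_j|>0$, every non-zero entire solution satisfies $\ln M(r;f)\ge L_0r\ln r-O(r)$, and some entire solution satisfies $\ln M(r;f)=L_0r\ln r+O(r)$.
\end{corollary}

\section{Properties of solutions of exponential type}\label{sec:exp}

We begin with an existence lemma. It is stated for systems, because non-integer slopes will lead to systems.

\begin{lemma}\label{count}
Let $P_k(z)=\sum_{l=0}^dP_{kl}z^l$, $0\le k\le n$, be $q\times q$ polynomial matrices, and put $\mathbf X(\lambda):=\sum_kP_{kd}\lambda^k$. Suppose that $\det\mathbf X\not\equiv0$ has $m$ non-zero roots, counted with multiplicity, and that $P_0$ and $P_n$ are invertible at all points of $z_0+\Z$. Let $g$ run over the entire solutions of exponential type of
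\begin{equation}\label{sys}
\sum_{k=0}^nP_k(z)g(z+k)=0.
\end{equation}
Then the vectors $(g(z_0),\dots,g(z_0+n-1))\in\C^{qn}$ form a space of dimension at least $m$.
\end{lemma}

\begin{proof}
Call this dimension $m'$. Choose real numbers $A>0$ and $t$ such that all zeros of $\det\mathbf X(e^s)$ lie in $|\re s|<A$ and none lies on $\im s=t$. For integers $N\ge-1$, let $V_N$ be the space of solutions of exponential type with
\[
g(iv)=O(e^{-tv})\quad\text{and}\quad g(-iv)=O(e^{(t+2\pi N)v})\qquad\text{as }v\to+\infty.
\]
We estimate $\dim V_N$ from both sides.

\begin{enumerate}
\item The indicator $h$ of a non-zero function of exponential type satisfies $h(\frac\pi2)+h(-\frac\pi2)\ge0$, so $V_{-1}=\{0\}$. Let $N\ge0$. If $g\in V_N$ vanishes at $z_0,\dots,z_0+n-1$, then by \eqref{sys} it vanishes on $z_0+\Z$. Thus $g(z)/(e^{2\pi i(z-z_0)}-1)$ is an entire solution. It is of exponential type by Lemma~\ref{division}(i), and it lies in $V_{N-1}$. Hence $\dim V_N\le m'+\dim V_{N-1}$, and so
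\[
\dim V_N\le m'(N+1).
\]

\item Let $N\ge1$, and let $K$ be the rectangle $|\re s|\le A$, $t\le\im s\le t+2\pi N$. The function $\det\mathbf X(e^s)$ has $mN$ zeros inside $K$ and none on $\partial K$. Let $\mathcal A^l$ be the Banach space of row vectors of $q$ functions, holomorphic inside $K$, whose derivatives of orders $0,\dots,l$ extend continuously to $K$. Define $D:\mathcal A^d\to\mathcal A^0$ by
\[
(D\varphi)(s):=\sum_{k=0}^n\sum_{l=0}^de^{ks}\varphi^{(l)}(s)P_{kl}.
\]
The terms with $l<d$ are compact operators by the Arzel\`a-Ascoli theorem, and the remaining terms add up to $\varphi\mapsto\varphi^{(d)}\mathbf X(e^s)$. The map $\varphi\mapsto\varphi^{(d)}$ is onto and has a kernel of dimension $qd$. Multiplication by $\mathbf X(e^s)$ is injective on $\mathcal A^0$, with range of codimension $mN$. This is clear for a diagonal matrix, and follows in general from the Smith normal form over $\C[\lambda]$. So $D$ is a Fredholm operator of index $qd-mN$. The continuous functionals $T$ on $\mathcal A^0$ with $T\circ D=0$ therefore form a space of dimension at least $mN-qd$.

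For such a $T$, put $g_j(z):=T(e^{sz}\mathbf e_j)$, where $\mathbf e_j$ is the $j$th unit row vector and $T$ acts in the variable $s$. Since
\[
D(e^{sz}\mathbf e_j)=\sum_ke^{s(z+k)}\mathbf e_jP_k(z),
\]
the entire column vector $g=(g_j)$ solves \eqref{sys}. It belongs to $V_N$ because $|g_j(z)|\le C\max_{s\in K}|e^{sz}|$. If $g\equiv0$, then differentiation at $z=0$ shows that $T$ annihilates the polynomials, which are dense in $\mathcal A^0$. So $T\mapsto g$ is injective, and
\[
\dim V_N\ge mN-qd.
\]
\end{enumerate}
Letting $N\to\infty$ gives $m'\ge m$.
\end{proof}

In the next proof we use three classical facts about a function $g\not\equiv0$ of exponential type.
\begin{enumerate}[(A)]
\item (P\'olya; see \cite[Chapter 5]{Boas}.) Let $K$ be the smallest compact convex set outside which the Borel transform $B(s):=\sum_{j\ge0}g^{(j)}(0)s^{-j-1}$ is holomorphic. Then $g(z)=\frac1{2\pi i}\oint B(s)e^{sz}\,ds$, where the contour surrounds $K$, and the indicator of $g$ is $\max_{s\in K}\re(se^{i\theta})$.
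\item (Cartwright; see \cite[Chapter V]{Levin}.) If $\int_{-\infty}^\infty\frac{\ln^+|g(iv)|}{1+v^2}\,dv<\infty$, then $g$ has completely regular growth, and its indicator is a constant multiple of $\cos\theta$ for $|\theta|\le\frac\pi2$.
\item (See \cite[Chapter III]{Levin}.) If $g$ has completely regular growth on a dense set of rays, then it has completely regular growth in the plane.
\end{enumerate}

\begin{lemma}\label{crg}
Let $g\not\equiv0$ be a solution of \eqref{eq} of exponential type, and let $K$ be as in \textup{(A)}. Then $K$ is the convex hull of finitely many zeros of $X(e^s)$, and $g$ has completely regular growth. If $K=\{s_0\}$, then $e^{-s_0z}g(z)$ has order smaller than $1$.
\end{lemma}

\begin{proof}
Substituting (A) into \eqref{eq} and integrating by parts gives $\oint\Psi(s)e^{sz}\,ds=0$ for all $z$, where
\begin{equation}\label{ode}
\Psi(s):=\sum_{k=0}^na_k\Big(-\frac d{ds}\Big)\big(e^{ks}B(s)\big).
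\end{equation}
So the Laurent series of $\Psi$ for large $|s|$ has no negative powers, and $\Psi$ extends to an entire function. Thus \eqref{ode} is a linear differential equation for $B$ with entire coefficients, entire inhomogeneous term and leading coefficient $(-1)^dX(e^s)$. It follows that $B$ can be continued along every path that avoids the discrete set $Z$ of zeros of $X(e^s)$.

Let $K'$ be the convex hull of $K\cap Z$, and let $\Omega\supset K$ be a convex open set with $\Omega\cap Z=K\cap Z$. Every loop in $\Omega\setminus K'$ based in $\Omega\setminus K$ is homotopic there to a loop in $\Omega\setminus K$, where $B$ is single-valued. So $B$ extends holomorphically to $\C\setminus K'$, and $K=K'$.

Fix a vertex $s_0$ of $K$. Write \eqref{ode} as a first order system with a pole at $s_0$ and apply Gronwall's inequality along radii. This gives $b>0$ such that every branch of $B$ satisfies
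\begin{equation}\label{gronwall}
|B(s)|\le\exp(C|s-s_0|^{-b})
\end{equation}
as $s\to s_0$ with bounded argument. (If $d=0$, then $B$ is meromorphic and \eqref{gronwall} is trivial.) Replacing $g$ by $e^{-s_0z}g$, we may assume that $s_0=0$. If $K=\{0\}$, then integration over $|s|=|z|^{-1/(b+1)}$ gives $\ln|g(z)|\le C|z|^{b/(b+1)}$ for large $|z|$, and the lemma follows by (B).

Now suppose that $K\ne\{0\}$. Consider a direction $\theta_0$ for which $0$ is the only point of $K$ that maximizes $\re(se^{i\theta_0})$. The remaining argument uses only the continuation of $B$ and \eqref{gronwall}, so after a rotation we may assume that $\theta_0=0$. Choose a disk about $0$ containing no other point of $Z$. For small $\delta>0$ and a convex contour close to $K$, the part of the contour in $\re s\ge-\delta$ is an arc in this disk. Deform that arc in the punctured disk into two segments on $\re s=-\delta$, joined by a loop $\gamma$ that runs from $-\delta$ along the real axis, once around $0$, and back. This gives
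\[
g=g_0+g_1,\qquad g_0(z):=\frac1{2\pi i}\int_\gamma B(s)e^{sz}\,ds,
\]
where $g_1$ is an integral over compact paths in $\re s\le-\delta$. So $g_1(z)=O(e^{-\delta|z|/2})$ in some sector $|\arg z|\le\eta$.

The function $g_0$ is entire and of exponential type. Shrinking the circular part of $\gamma$ to radius $|z|^{-1/(b+1)}$, we get from \eqref{gronwall} that $\ln|g_0(z)|\le C|z|^{b/(b+1)}$ for $\re z\ge0$ and large $|z|$. The indicator of $g$ vanishes at $\theta=0$, while $g_1$ decays exponentially there. Hence $g_0\not\equiv0$, and its indicator also vanishes at $\theta=0$. By (B), $\ln|g_0(z)|=o(|z|)$ in the right half-plane outside a set of disks as in our convention (v). The same then holds for $g$ in $|\arg z|\le\eta$.

Every direction, with finitely many exceptions, is such a $\theta_0$ for some vertex. So (C) completes the proof.
\end{proof}

We shall also use two known results.

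\begin{theorem}[{\cite[Theorem 4]{CF16}, \cite[Corollary 2.5]{IW}}]\label{small}
A transcendental entire solution of \eqref{eq} of order smaller than $1$ satisfies \eqref{val} with $L>0$ and a rational $\chi\in(0,1)$.
\end{theorem}

\begin{theorem}[\cite{CF08}]\label{logdiff}
If $f\not\equiv0$ is meromorphic of finite order $\sigma$, then for all $c\in\C$ and $\varepsilon>0$ we have $m\big(r,f(z+c)/f(z)\big)=O(r^{\sigma-1+\varepsilon})$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

Fix a non-real point $z_0$ such that $a_0a_n$ has no zero on $z_0+\Z$. For a solution $f$, let $\vec f(z)$ be the column vector with entries $f(z),\dots,f(z+n-1)$.

\begin{lemma}\label{pure}
For every slope $\mu$ there are $n_\mu$ solutions $f\in\E_\mu$ whose vectors $\vec f(z_0)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $q\ge1$ be the denominator of $\mu$ in lowest terms. The functions
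\[
G_j(z):=\frac1{\Gamma(1+\{j\mu\}-\mu z)}
\]
depend only on $j$ modulo $q$, belong to $\E_\mu$, and have no non-real zeros. For integers $l$ and $k$, put $w:=1+\{l\mu\}-\mu z$ and $e_{lk}:=\lfloor(l+k)\mu\rfloor-\lfloor l\mu\rfloor$. Then
\[
R_{lk}(z):=\frac{G_{l+k}(z+k)}{G_l(z)}=\frac{\Gamma(w)}{\Gamma(w-e_{lk})}
\]
is a rational function of degree $e_{lk}$ whose zeros and poles are real. Consider the system
\begin{equation}\label{twist}
\sum_{k=0}^na_k(z)R_{lk}(z)\,g_{l+k}(z+k)=0,\qquad l=0,\dots,q-1,
\end{equation}
for $q$ unknown functions $g_j$ indexed modulo $q$.

We compute its leading part. Let $\omega:=\max_k(d_k+k\mu)$, so that $q\omega\in\Z$. The $k$th coefficient in row $l$ has degree
\[
\lfloor d_k+k\mu+l\mu\rfloor-\lfloor l\mu\rfloor\le\lfloor\omega+l\mu\rfloor-\lfloor l\mu\rfloor,
\]
with equality if and only if
\[
\omega-(d_k+k\mu)=\{\omega+l\mu\}-\{(l+k)\mu\}.
\]
So a term of top degree in row $l$ can involve $g_j$ only if $\{j\mu\}\le\{\omega+l\mu\}$. The terms of top degree with $\{j\mu\}=\{\omega+l\mu\}$ are exactly those with $d_k+k\mu=\omega$.

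Multiply the rows by polynomials with real zeros, so that all coefficients become polynomials and all rows have the same top degree. This puts \eqref{twist} in the form \eqref{sys}. The maps $j\mapsto\{j\mu\}$ and $l\mapsto\{\omega+l\mu\}$ are bijections from $\Z/q\Z$ onto $\{0,\frac1q,\dots,\frac{q-1}q\}$. If we order the columns and the rows by these values, then $\mathbf X(\lambda)$ is triangular. Each diagonal entry has the form
\[
\sum_{k:\,d_k+k\mu=\omega}\gamma_k\lambda^k\qquad\text{with all }\gamma_k\ne0,
\]
and so has $n_\mu$ non-zero roots. Hence $\det\mathbf X$ has $qn_\mu$ non-zero roots. The matrices $P_0$ and $P_n$ have one non-zero entry in each row and column, and these entries do not vanish on $z_0+\Z$. By Lemma~\ref{count}, the values at $z_0,\dots,z_0+n-1$ of the solutions of \eqref{twist} of exponential type form a space of dimension at least $qn_\mu$.

For such a solution, and for $t=0,\dots,q-1$, define
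\[
\phi_t(z):=\sum_{j\bmod q}e^{2\pi it(j-z)/q}G_j(z)g_j(z)\in\E_\mu.
\]
Substituting $j=l+k$ in $\phi_t(z+k)$, we find that
\[
\sum_ka_k(z)\phi_t(z+k)=\sum_{l\bmod q}e^{2\pi it(l-z)/q}G_l(z)\sum_ka_k(z)R_{lk}(z)g_{l+k}(z+k)=0.
\]
At a non-real point $z$ the linear map $(g_j(z))_j\mapsto(\phi_t(z))_t$ is invertible, being a discrete Fourier transform composed with invertible diagonal maps. So if $Y$ is the space of all $\vec f(z_0)$ with $f$ a solution in $\E_\mu$, then $q\dim Y\ge qn_\mu$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{basis}.}
Let $f_1,\dots,f_n$ be the solutions given by Lemma~\ref{pure} for all the slopes, numbered so that $f_j\in\E_{\mu_j}$. The vectors $\vec f_j$ satisfy one system $\vec f(z+1)=A(z)\vec f(z)$, where $A$ is rational and $\det A=(-1)^na_0/a_n$. Put $W:=\det(\vec f_1,\dots,\vec f_n)$.

\begin{enumerate}
\item We first show that $W\not\equiv0$. Otherwise, take a minimal set $J$ of indices such that the $\vec f_j$, $j\in J$, are dependent over the field of meromorphic functions. Then $|J|\ge2$. Fix $j_0\in J$. There is a unique relation $\sum_{j\in J}\rho_j\vec f_j=0$ with $\rho_{j_0}=1$, and no $\rho_j$ vanishes identically. The functions $\rho_j(z+1)$ satisfy the same relation, so the $\rho_j$ are periodic.

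Choose $|J|-1$ independent rows of the matrix $(\vec f_j)_{j\in J}$, and let $M_j$ be the minor formed from them by omitting column $j$. Then $\rho_j=\pm M_j/M_{j_0}$ and $M_j\in\E_{\alpha-\mu_j}$, where $\alpha:=\sum_{j\in J}\mu_j$. By Lemma~\ref{classes}(ii), all the $\mu_j$ with $j\in J$ are equal. But the vectors belonging to one slope are independent at $z_0$, a contradiction.

\item Next we construct $Q$. Put
\[
W^*(z):=e^{cz}\prod_{a_0(\alpha)=0}\frac1{\Gamma(z-\alpha)}\prod_{a_n(\beta)=0}\frac1{\Gamma(1+\beta-z)},
\]
with zeros repeated according to multiplicity. The ratio $W^*(z+1)/W^*(z)$ is a constant multiple of $a_n/a_0$, and we choose $c$ so that it equals $1/\det A$. Then $Q:=W^*W\not\equiv0$ is periodic. Now $W^*\in\E_{d_n-d_0}$ by Lemma~\ref{classes}(i), and $W\in\E_{d_0-d_n}$ by \eqref{sum}. So $Q\in\E_0$, and $Q$ is a trigonometric polynomial.

\item Let $f$ be a meromorphic solution, and let $W_j$ be the determinant $W$ with $\vec f_j$ replaced by $\vec f$. Then $p_j:=W^*W_j$ is periodic, and it is entire if $f$ is. Cramer's rule gives \eqref{rep}, and uniqueness follows from $W\not\equiv0$. Expand $W_j$ along its $j$th column. The cofactors multiplied by $W^*$ lie in $\E_{-\mu_j}$ and do not depend on $f$. This proves \eqref{key}.

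\item If $f\in\E_\mu$, then $p_j\in\E_{\mu-\mu_j}$ by \eqref{key}. By Lemma~\ref{classes}(ii) with $G=1$, either $p_j\equiv0$ or $\mu_j=\mu$, and in the latter case $p_j\in\R$. The converse follows from Lemma~\ref{division}(i). \hfill\qed
\end{enumerate}

\bigskip
\noindent\textit{Proof of Theorem~\ref{growth}.}
(i) Write $F=\sum_jp_jf_j$ with $p_j(z):=\sum_kc_{jk}e^{2\pi ikz}$, and for $r\ge2$ put
\[
\varphi_{jk}(r):=r\sqrt{(2\pi k)^2+(\mu_j\ln r)^2}=\max_{|z|=r}\big(-2\pi k\im z+\mu_j(\re z)\ln r\big).
\]
Note that $\ell(z)=(\re z)\ln r+O(1)$ on $|z|=r$. The coefficients of the solution $F$ in \eqref{rep} are $Qp_j$. So \eqref{key} and Lemma~\ref{division}(i) give
\[
|p_j(z)|e^{\mu_j\ell(z)}\le e^{C(1+|z|)}M(|z|+n;F).
\]
Insert this into $c_{jk}e^{2\pi ikz}=\int_0^1p_j(z+t)e^{-2\pi ikt}\,dt$, and maximize over $|z|=r$ and over $j$ and $k$. We obtain
\[
\Lambda(r;F)\le\ln M(r+n+1;F)+Cr.
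\]
In the other direction, $\varphi_{jk}(r)\le\varphi_{jk}(r+1)-2\pi|k|$, so
\[
M(r;F)\le e^{Cr}\sum_{j,k}|c_{jk}|e^{\varphi_{jk}(r)}\le e^{Cr+\Lambda(r+1;F)}\sum_{j,k}e^{-2\pi|k|}.
\]
This settles the case $f=F$. If $f=F/Q$ is entire, we combine these bounds with
\[
\ln M(r;F)-Cr\le\ln M(r;f)\le\ln M(r+1;F)+Cr,
\]
where the second inequality is Lemma~\ref{division}(i).

Each $\varphi_{jk}$ is convex and non-decreasing, hence so is $\Lambda$. If $\ln M(r;f)=O(r^2)$, then $\Lambda(r;F)=O(r^2)$, and convexity gives $\Lambda(r+2;F)-\Lambda(r-n-1;F)=O(r)$.

(ii) Let $|z|=r\ge1$. By \eqref{rep} and \eqref{key},
\[
\ln|f(z)|+\ln|Q(z)|-Cr\le U(z)\le\ln|f(z)|+Cr+\sum_{k=1}^{n-1}\ln^+\left|\frac{f(z+k)}{f(z)}\right|.
\]
By Lemma~\ref{division}(ii) and Theorem~\ref{logdiff}, this means that
\begin{equation}\label{dom}
\big|\ln|f|-U\big|\le Cr+\psi,\qquad\int_0^{2\pi}\psi(re^{i\theta})\,d\theta=O(1+r^{\sigma-1+\varepsilon}),
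\end{equation}
for some $\psi\ge0$. The assertion follows. \hfill\qed

\bigskip
\noindent\textit{Proof of Theorem~\ref{tame}.}
(i) The map $f\mapsto(p_j)$ embeds the module of tame solutions in $\R^n$, and the module contains $f_1,\dots,f_n$. So it is free of rank $n$. Let $t_1,\dots,t_n$ be a basis. By Theorem~\ref{basis}(i), an entire solution is uniquely of the form $f=\sum_j\rho_jt_j$ with periodic meromorphic $\rho_j$.

Suppose that some $\rho_j$ has a pole at $z_1$, and let $m$ be the largest order of these poles at $z_1$. Put $E(z):=e^{2\pi i(z-z_1)}-1$. Evaluating $E^mf$ on $z_1+\Z$ gives constants $\gamma_j$, not all zero, such that $\sum_j\gamma_jt_j$ vanishes on $z_1+\Z$. By Lemma~\ref{division}(i), $\sum_j(\gamma_j/E)t_j$ is then a tame solution. Its coordinates are not all in $\R$, a contradiction.

(ii) Let $f\not\equiv0$ be such a solution and put $F:=Qf$. By Theorem~\ref{growth}(i), $\tau:=\liminf r^{-1}\Lambda(r;F)$ is finite. By the definition of $\Lambda$, if $c_{jk}\ne0$ then $\mu_j=0$ and $2\pi|k|\le\tau$. So $f\in\E_0$ by Theorem~\ref{basis}(iii).

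(iii) Put $L:=\max\{|\mu_-|,|\mu_+|\}$. The expansion of $Qf$ is finite, so $\Lambda(r;Qf)=Lr\ln r+O(r)$. If $L>0$, then Theorem~\ref{growth}(i) gives (c). If $L=0$, then $f\in\E_0$, and Lemma~\ref{crg} applies. If $K\ne\{0\}$ it gives (b), since for a function of completely regular growth $r^{-1}\ln M(r;f)$ tends to the maximum of the indicator. If $K=\{0\}$, then $f$ has order smaller than $1$, and Theorem~\ref{small} gives (a).

(iv) First let $F\not\equiv0$ be a solution in $\E_\mu$, where $\mu$ is a slope with denominator $q$. Then
\[
g(z):=\frac{F(z)^q}{\Gamma(1+q\mu z)}\in\E_0.
\]
All the shifts $g(z+k)$ lie in one finite-dimensional vector space over $\C(z)$, namely the span of the monomials of degree $q$ in $F(z),\dots,F(z+n-1)$ divided by $\Gamma(1+q\mu z)$. So $g$ satisfies an equation of the form \eqref{eq}, and it has completely regular growth by Lemma~\ref{crg}. Together with Stirling's formula off the real axis, this shows that
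\[
r^{-1}\big(\ln|F(re^{i\theta})|-\mu r\ln r\cos\theta\big)
\]
converges in measure to a bounded function of $\theta$.

Now write $Qf=\sum_\mu F_\mu$, where $F_\mu:=\sum_{j:\,\mu_j=\mu}p_jf_j\in\E_\mu$. The solutions $F_{\mu_\pm}$ are non-zero. By the previous paragraph and the upper bounds for the other $F_\mu$, we have $Qf/F_{\mu_+}\to1$ in measure where $\cos\theta>0$, and $Qf/F_{\mu_-}\to1$ in measure where $\cos\theta<0$. Also $r^{-1}\ln|Q(re^{i\theta})|$ has a bounded limit for $\sin\theta\ne0$. Hence
\[
u_r(\theta):=r^{-1}\big(\ln|f(re^{i\theta})|-H(\theta)r\ln r\big)
\]
converges in measure to a bounded function $h$.

The order of $f$ is at most $1$. By \eqref{dom} and Lemma~\ref{division}(ii), applied to the non-zero $p_j$, we have $|u_r|\le C+\psi_r$ with $\psi_r\ge0$ and $\int_0^{2\pi}\psi_r\,d\theta\to0$. So $u_r\to h$ in $L^1$. The formula for $N(r,1/f)$ follows from Jensen's formula, because $\int_0^{2\pi}H\,d\theta=2(\mu_+-\mu_-)$. \hfill\qed

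\bigskip
\noindent\textit{Proof of Corollary~\ref{least}.}
The number $0$ is a slope exactly when at least two coefficients have the maximal degree, and then Lemma~\ref{pure} applies. Otherwise a single non-zero $c_{jk}$ gives $\Lambda(r;Qf)\ge L_0r\ln r-O(1)$, and we use Theorem~\ref{growth}(i). The bound is attained by any $f_j$ with $|\mu_j|=L_0$. \hfill\qed

\section{Applications}\label{sec:app}

The \textbf{\textit{Wilson operator}} is defined by
\[
(\D_\W y)(x):=\frac{y((\sqrt x+\frac i2)^2)-y((\sqrt x-\frac i2)^2)}{2i\sqrt x}.
\]
We consider the equation
\begin{equation}\label{wilson}
b_n\D_\W^ny+\dots+b_1\D_\W y+b_0y=0,
\end{equation}
where $n\ge1$, the $b_k$ are polynomials and $b_n\not\equiv0$. Its Newton polygon in the sense of \cite{Cheng} is built on the points $(n-k,\deg b_k-k)$. So $\chi>0$ is a slope of it exactly when $\max_k(\deg b_k-k+k\chi)$ is attained more than once.

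\begin{theorem}\label{wthm}
\begin{enumerate}[(i)]
\item There are entire solutions $y_1,\dots,y_{2n}$ of \eqref{wilson} such that the entire solutions are exactly the functions
\[
y(x)=\sum_{j=1}^{2n}g_j(\cosh4\pi\sqrt x)\,y_j(x)
\]
with entire $g_j$. The $g_j$ are determined by $y$.
\item If $y$ is transcendental and all the $g_j$ are polynomials, then either
\begin{equation}\label{w1}
\ln M(r;y)\sim Lr^\chi\qquad\text{with $L>0$ and a rational $\chi\in(0,\tfrac12]$},
\end{equation}
or, for some slope $\chi>\frac12$,
\begin{equation}\label{w2}
\ln M(r;y)=(2\chi-1)\sqrt r\ln r+O(\sqrt r).
\end{equation}
Every slope $\chi>\frac12$ occurs in \eqref{w2} for some such $y$.
\item Every transcendental entire solution with $\liminf_{r\to\infty}r^{-1/2}\ln M(r;y)<\infty$ satisfies \eqref{w1}.
\item Suppose that $\deg b_0>\deg b_k-\frac k2$ for all $k\ge1$, and let $\chi_0>\frac12$ be the least positive slope. Then every non-zero entire solution satisfies
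\[
\ln M(r;y)\ge(2\chi_0-1)\sqrt r\ln r-O(\sqrt r).
\]
In all other cases some non-zero entire solution has $\ln M(r;y)=O(\sqrt r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $z:=2i\sqrt x$ and $f(z):=y(-z^2/4)$. Entire functions $y$ correspond to even entire functions $f$, and
\begin{equation}\label{mm}
M(r;y)=M(2\sqrt r;f).
\end{equation}
The operator $\D_\W$ becomes $(\D f)(z):=(f(z-1)-f(z+1))/z$, which commutes with the reflection $f(z)\mapsto f(-z)$. By induction,
\[
(\D^kf)(z)=\sum_{|j|\le k}\gamma_{kj}(z)f(z+j),
\]
where the $\gamma_{kj}$ are rational functions of degree at most $-k$, with equality for $j=\pm k$. So \eqref{wilson} becomes
\begin{equation}\label{lifted}
\sum_{j=-n}^nA_j(z)f(z+j)=0,\qquad A_j(z):=\sum_{k\ge|j|}b_k(-z^2/4)\gamma_{kj}(z).
\end{equation}
After clearing denominators and replacing $z$ by $z+n$, this is an equation \eqref{eq} of order $2n$. These two operations do not change the slopes.

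Let $e_k:=2\deg b_k-k$ and $\mu>0$. We have $\deg A_j\le\max_{k\ge|j|}e_k$. If $k$ maximizes $e_k+k\mu$, then $e_l<e_k$ for all $l>k$, and so $\deg A_k=e_k$. It follows that $\deg A_j+j\mu$ and $e_k+k\mu$ have the same maximum and the same maximizing indices. Moreover,
\[
e_k+k\mu=2(\deg b_k-k+k\chi)\qquad\text{for }\mu=2\chi-1.
\]
Hence the positive slopes of \eqref{lifted} are the numbers $2\chi-1$, where $\chi>\frac12$ is a slope of \eqref{wilson}. Since $A_{-j}(z)=A_j(-z)$, the negative slopes are their opposites, with the same multiplicities. The positive slopes have total multiplicity $n$ exactly when $e_0>e_k$ for all $k\ge1$. So $0$ fails to be a slope of \eqref{lifted} exactly under the hypothesis of (iv).

(i) Every periodic entire function is uniquely of the form $g(\cos2\pi z)+\tilde g(\cos2\pi z)\sin2\pi z$ with entire $g$ and $\tilde g$. It lies in $\R$ exactly when $g$ and $\tilde g$ are polynomials. So by Theorem~\ref{tame}(i), the tame solutions of \eqref{lifted} form a free module of rank $4n$ over $\C[\cos2\pi z]$, and each basis of it is a basis of all entire solutions over the entire functions of $\cos2\pi z$. This module is the direct sum of its even part and its odd part. Both are free, and both have rank $2n$, because multiplication by $\sin2\pi z$ embeds each in the other. A basis of the even part gives $y_1,\dots,y_{2n}$, since $\cos2\pi z=\cosh4\pi\sqrt x$. The $g_j$ are all polynomials exactly when $f$ is tame.

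(ii) The alternative follows from Theorem~\ref{tame}(iii) and \eqref{mm}. Given a slope $\chi>\frac12$, put $\mu:=2\chi-1$ and take a non-zero solution $F\in\E_\mu$ of \eqref{lifted}. Then $F(-z)$ is a solution in $\E_{-\mu}$. By Theorem~\ref{basis}(iii), $F(z)+F(-z)$ is an even tame solution with $\mu_\pm=\pm\mu$. It gives \eqref{w2}.

(iii) This follows from Theorem~\ref{tame}(ii),(iii) and \eqref{mm}.

(iv) The lower bound is Corollary~\ref{least}. In the other cases \eqref{lifted} has a non-zero solution $F\in\E_0$, and at least one of the even solutions $F(z)+F(-z)$ and $(F(z)-F(-z))\sin2\pi z$ is non-zero.
\end{proof}

For arbitrary entire $g_j$, the growth of $y$ is given by \eqref{mm} and Theorem~\ref{growth}, applied to \eqref{lifted}.

\begin{example}
The function
\[
y(x)=\frac1{\Gamma(2i\sqrt x)}+\frac1{\Gamma(-2i\sqrt x)}
\]
is shown in \cite[\S6]{Cheng} to solve an equation \eqref{wilson} with $n=2$ whose three coefficients all have degree $3$. The only positive slope is $\chi=1$, and Theorem~\ref{wthm}(iv) applies. So every non-zero entire solution of that equation satisfies $\ln M(r)\ge\sqrt r\ln r-O(\sqrt r)$. Since $1/\Gamma(z)+1/\Gamma(-z)$ is tame, $y$ attains this bound. Thus the example has the least growth that its equation allows.

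The equation $\D_\W y=\lambda y$ with $\lambda\ne0$ also has $\chi=1$ as its only positive slope. So the least possible growth of an entire eigenfunction of $\D_\W$ with a non-zero eigenvalue is $\ln M(r)=\sqrt r\ln r+O(\sqrt r)$.
\end{example}

\section{Discussion}

The restriction to order smaller than $1$ can be removed from the growth theory of \eqref{eq} once the periodic factors are separated from the solutions. What remains is a free module of rank $n$ over the trigonometric polynomials, whose elements grow as regularly as the entire solutions of a linear differential equation. Only one new scale appears, namely $r\ln r$, and its possible coefficients are exactly the absolute values of the non-zero slopes.

Case (a) of Theorem~\ref{tame} rests on the known Theorem~\ref{small}, which we have not reproved. What we add to it is that no solution has growth between cases (a) and (b); for instance, none has order $1$ and minimal type.

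The proof of Lemma~\ref{crg} also works for linear equations with polynomial coefficients that contain derivatives and arbitrary complex shifts, because the Borel transform still satisfies a linear differential equation with entire coefficients. In general such equations have no periodic multipliers and no finite fundamental system, and we do not know what should replace Theorem~\ref{basis} for them.

\end{document}
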